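# Optimal canopies and the monodromy of persistence diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giunti and Munch attach to a family of filtrations a *canopy*, which is a covering space away from an implicitly defined set of "structural" parameters. We construct a canonical canopy over an arbitrary base, with an explicit exceptional set that is contained in theirs and can be strictly smaller. For generic families no canopy has a smaller closed exceptional set. We also determine the local monodromy group at every filtration of every finite complex over every field, and we characterize the structural parameters by matroid connectivity. Recognizing the unavoidable singularities takes polynomial time in characteristic 2 and is NP-complete in characteristic 0.

## 1. Introduction

Fix a finite simplicial complex $K$ and a field $\mathbb F$. Let $K_p$ be the set of $p$-simplices. Let $\mathcal C\subset\mathbb R^K$ be the cone of filtration functions, with interior $\mathcal C^\circ$. The augmented diagram $\operatorname{dgm}(f)$ records the bars of $f\in\mathcal C$ in all degrees, including those of length zero. Its cardinality $N$ does not depend on $f$.

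A *family* is a continuous map $g:B\to\mathcal C$, $x\mapsto g_x$. A *canopy* for $g$ (an induced A-canopy in [GM]) is a space $E$ with continuous maps
$$\pi:E\to B,\qquad \eta:E\to\mathbb R\times(\mathbb R\cup\{\infty\})$$
such that $\eta(\pi^{-1}(x))=\operatorname{dgm}(g_x)$ as multisets. It is *fibered* over $U\subset B$ if $\pi$ is a covering over $U$. Its *finite part* is $\eta^{-1}(\mathbb R^2)$. The diagram *splits* over $U$ if it is listed by $N$ continuous functions on $U$.

A family is *generic* if $B$ is a smooth manifold without boundary and $g:B\to\mathbb R^K$ is smooth and transverse to all intersections of the hyperplanes $f(\sigma)=f(\tau)$. If $g$ is any smooth family, then $g+v$ is generic for almost every $v\in\mathcal C^\circ$, by Sard's theorem.

### Previous results

The main theorem of Giunti and Munch [GM, Theorems 3.8, 3.11, 3.17] constructs a canopy, independent of choices up to isomorphism. For Hausdorff $B$, it states that this canopy is fibered off the set $S_{\rm GM}$ of parameters whose fibre contains a non-Hausdorff, or *structural*, point. No smaller set works for that particular canopy.

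The theorem does not identify $S_{\rm GM}$ or decide whether another canopy does better. Its topology is also defined by paths, so the base needs enough paths: over a Cantor set every fibre is open, and the projection is not a covering.

Monodromy of diagrams was discovered by Cerri, Ethier and Frosini [CEF]. Hickok [H] stratified generic families and gave a two-parameter example with monodromy. For distance functions on generic plane curves, Chambers et al. [C+] proved that local monodromy requires an $A_1^2/A_1^2$ singularity, that is, two simultaneous ties. Families over intervals and real trees always decompose into vines [RT].

### Results

We use standard matroid terminology [O]. All our matroids are finite families of vectors, with span $\langle\cdot\rangle$ and rank $r$. For earlier uses of matroids in persistence, see [HG].

Let $M_p$ be the matroid of the vectors $\sigma$ ($\sigma\in K_p$) and $\partial\tau$ ($\tau\in K_{p+1}$) in $C_p(K;\mathbb F)$. Given $f\in\mathcal C$ and $s,t\in\mathbb R$, the **local matroid** $M_p^f(s,t)$ consists of the $p$-simplices of value $s$ and the $(p+1)$-simplices of value $t$, with their vectors taken modulo
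$$\langle\sigma\in K_p:f(\sigma)<s\rangle+\langle\partial\tau:\tau\in K_{p+1},\ f(\tau)<t\rangle .$$

For a matroid on $A\sqcup D$ and subsets $S\subset A$, $T\subset D$, put
$$\lambda(S,T)=r(S)+r(T)-r(S\cup T)=\dim(\langle S\rangle\cap\langle T\rangle),\qquad m=\lambda(A,D).$$
An integer $0<k<m$ is a **cut** if
$$\lambda(S,T)=0\quad\text{whenever}\quad\lambda(S,D)=m-k\ \text{ and }\ \lambda(A,T)=k .$$
Break $\{1,\dots,m\}$ between $k$ and $k+1$ at every cut $k$. The resulting intervals are the **slabs**.

A **block** of $f$ is a connected component of a local matroid with $m\ge1$. Here $A$ is its set of $p$-simplices and $D$ its set of $(p+1)$-simplices. The slabs of $f$ are those of its blocks. Put
$$\Sigma=\{f\in\mathcal C: f\text{ has a slab of size at least }2\}.$$

**Theorem A (the optimal canopy).** *Every family $g$ over any topological space $B$ has a canonical canopy $E_g$, compatible with pullback, with the following properties.*

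1. *$E_g$ arises from a continuous, open and closed map $\bar E_g\to B$ by repeating each point according to a multiplicity. The points of $\bar E_g$ over $x$ are the slabs of $g_x$, with multiplicity their size, and the infinite bars, with multiplicity one. If $B$ is Hausdorff, so is $\bar E_g$. The canopy $E_g$ is fibered off the closed set $g^{-1}(\Sigma)$.*
2. *$\Sigma$ is a finite union of closed polyhedral cones of codimension two. The diagram splits on a neighbourhood of $f$ in $\mathcal C$ if and only if $f\notin\Sigma$.*
3. *Let $g$ be generic, and let $E$ be any canopy for $g$ that is fibered over an open set $U$. Then $U\cap g^{-1}(\Sigma)=\emptyset$, and over $U$ the finite parts of $E$ and $E_g$ are uniquely isomorphic, compatibly with $\eta$.*

In particular, a generic family over a simply connected manifold splits globally if and only if it avoids $\Sigma$.

Let $E_{\rm id}$ be the canopy of the identity family on $\mathcal C$. The *local monodromy group* at $f$ is its monodromy group over $(V\cap\mathcal C^\circ)\setminus\Sigma$, for a small open ball $V$ about $f$.

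**Theorem B (monodromy).** *The local monodromy group at any $f\in\mathcal C$ is $\prod_I\operatorname{Sym}(|I|)$, where $I$ runs over the slabs of $f$. The monodromy group over all of $\mathcal C^\circ\setminus\Sigma$ is*
$$\prod_{p\ge0}\ \prod_Q\operatorname{Sym}\big(\operatorname{rank}\partial|_Q\big),$$
*where $Q$ runs over the classes of $K_{p+1}$ under the equivalence relation generated by sharing a $p$-face.*

**Theorem C (structural points).** *Let $B$ be Hausdorff.*

1. *$x\in S_{\rm GM}$ if and only if $g_x$ has a block with $m\ge2$ or two equal infinite bars. Hence $g^{-1}(\Sigma)\subset S_{\rm GM}$.*
2. *In characteristic 2 there are no cuts, so the two sets differ only through equal infinite bars.*
3. *In every other characteristic there is a generic two-parameter family, with no equal infinite bars, for which $g^{-1}(\Sigma)=\emptyset\ne S_{\rm GM}$.*

**Theorem D (complexity).** *Fix $\mathbb F$. Given $K$ as a list of simplices and a rational $f\in\mathcal C$, the criterion in Theorem C(1) can be tested in polynomial time. Deciding whether $f\in\Sigma$ takes polynomial time in characteristic 2. In characteristic 0 it is NP-complete, even for 2-dimensional complexes.*

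Some genericity is necessary in Theorem A(3), since a constant family with value in $\Sigma$ splits. We leave open the complexity of recognizing $\Sigma$ in odd characteristic.

## 2. Pairings in a two-coloured matroid

Let $M$ be a family of vectors indexed by $A\sqcup D$. We write $X+a$ and $X-a$ for adding and removing an element. An *order* $\omega$ consists of a total order on $A$ and a total order on $D$.

A *frame* is a triple $(X;a,c)$ with $a\in A$, $c\in D$ and $X\subset A\cup D$, such that $a$ and $c$ are nonzero and proportional modulo $\langle X\rangle$. Define
$$P_\omega=\{(a,c):(A_{<a}\cup D_{<c};a,c)\text{ is a frame}\}.$$
For $X=A_{<a}\cup D_{<c}$, the mixed second difference of $\lambda$ at $(a,c)$ is
$$r(X+a)+r(X+c)-r(X+a+c)-r(X).$$
This is 1 for a frame and 0 otherwise. Summing gives
$$|P_\omega\cap(S\times T)|=\lambda(S,T)\quad\text{for initial segments }S\subset A,\ T\subset D.\tag{1}$$

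Thus $P_\omega$ is a matching with $m$ pairs. Call its elements in $A$ *births* and its elements in $D$ *deaths*. By (1), the set of births depends only on the order of $A$, and the set of deaths only on the order of $D$. The pair containing the $j$-th death has *index* $j$.

If $\omega$ and $\omega'$ agree on $D$, define the *transport* $P_\omega\to P_{\omega'}$ by keeping the death of each pair. If they agree on $A$, define it by keeping the birth. A *sheet* is an order together with one of its pairs. Transports generate an equivalence relation on sheets.

**Proposition 1.** *If $M$ is connected, two sheets are equivalent if and only if their indices lie in the same slab.*

A frame $(X;a,c)$ determines an equivalence class $[X;a,c]$: take any order with $A_{<a}\cup D_{<c}=X$. Two such orders give equivalent sheets, as one sees by changing first $A$ and then $D$. Frames obey two rules.

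- **(R1)** $[X;a,c]=[X';a',c]$ if $X\cap D=X'\cap D$. Symmetrically, $[X;a,c]=[X';a,c']$ if $X\cap A=X'\cap A$.
- **(R2)** $[X;a,c]=[X';a,c]$ if $X\subset X'$.

Rule (R1) is the definition of transport. For (R2), every set between $X$ and $X'$ also gives a frame for $(a,c)$. Apply (R1) twice, passing through $X\cup(X'\cap A)$.

For a basis $Y$ of $M$, the *fundamental graph* $\Gamma_Y$ joins $v\notin Y$ to those $u\in Y$ that occur in the expansion of $v$. It is bipartite, and its components are the components of $M$ [O, §4.3]. An edge $ac$ with $a\in A$ and $c\in D$ is called *mixed*. It has a class $[Y\setminus\{a,c\};a,c]$.

**Lemma 2.** *All mixed edges of an induced path in $\Gamma_Y$ have the same class.*

*Proof.* It suffices to treat a path $v_0\dots v_\ell$, $\ell\ge2$, whose mixed edges are exactly the first and the last. By symmetry, assume $v_0,v_\ell\in D$ and that all other vertices lie in $A$. We use induction on $\ell$.

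If $\ell=2$, apply (R1).

If $\ell=3$, reverse the path if necessary so that $v_0,v_2\in Y$. Rename the vertices $c,a,b,d$ in order, and put $X=Y\setminus\{b,c\}$. Modulo $\langle X\rangle$, the vector $d$ is a nonzero multiple of $b$, and $a$ is a combination of $b$ and $c$ with both coefficients nonzero. The rules give
$$[X+b;a,c]=[X+a;b,c]=[X+a;b,d]=[X;b,d]=[X+c;b,d].$$

If $\ell\ge4$, pivot to the basis $Y'=Y\mathbin{\triangle}\{v_1,v_2\}$. The coefficient between two vertices outside $\{v_1,v_2\}$ changes exactly when one is adjacent to $v_1$ and the other to $v_2$. So $v_0v_3v_4\dots v_\ell$ is an induced path in $\Gamma_{Y'}$. Since $Y'\cap D=Y\cap D$, rule (R1) shows that its end edges have the same classes as the original end edges. Apply the induction hypothesis. ∎

**Lemma 3.** *If $M$ is connected, sheets of equal index are equivalent.*

*Proof.* For an order $\delta$ on $D$, all sheets of index $j$ that use $\delta$ lie in one class $[\delta,j]$. It suffices to show $[\delta,j]=[\delta',j]$ when $\delta'$ is obtained by exchanging consecutive elements $c<d$.

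Fix an order on $A$, and put $T=D_{<c}$. Pairs with death outside $\{c,d\}$ are unchanged and keep their indices. Therefore:

$(*)$ The transport preserves all indices, except that it may exchange two consecutive indices $k,k+1$ when both $c$ and $d$ are deaths.

So assume that $c$ and $d$ are deaths, with indices $k$ and $k+1$. Transport identifies the multisets $\{[\delta,k],[\delta,k+1]\}$ and $\{[\delta',k],[\delta',k+1]\}$. It therefore suffices to prove $[\delta,k]=[\delta',k]$.

By (1), $\lambda(A,T+c+d)=\lambda(A,T)+2$. Hence $c,d\in\langle A\cup T\rangle\setminus\langle T\rangle$. Choose a basis of $T$, extend it by elements of $A$ to a basis $Y_0$ of $A\cup T$, and extend that to a basis $Y$ of $M$. Then $c,d\notin Y$. Moreover, $c$ has a neighbour $a\in Y_0\cap A$, and $d$ has a neighbour $b\in Y_0\cap A$. By (R2),
$$[Y-a;a,c]=[Y_0-a;a,c]=[(Y_0-a)\cup T;a,c]=[\delta,k].$$
Likewise the edge $bd$ has class $[\delta',k]$.

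If we can choose $a=b$, apply Lemma 2 to the path $c,a,d$. Otherwise no edge joins $\{a,c\}$ to $\{b,d\}$. Since $\Gamma_Y$ is connected, there is a shortest path between these two sets. Prolong it at its ends by the edges $ac$ and $bd$. The result is an induced path, by minimality and because $\Gamma_Y$ has no triangles. Lemma 2 applies again. ∎

*Proof of Proposition 1.* Say that an order *separates at $k$* if its first $k$ deaths are paired with its last $k$ births. By (1), $k$ is a cut exactly when every order separates at $k$. In that case both kinds of transport preserve the property of having index at most $k$. So equivalent sheets lie in the same slab.

Conversely, suppose that $\omega$ does not separate at $k$. Take an initial segment $S\subset A$ with $\lambda(S,D)=m-k$, and let $T\subset D$ be a basis of $D$ modulo $\langle S\rangle$. Then
$$\lambda(S,T)=0,\qquad r(T)=r(D)-(m-k),\qquad r(A\cup T)=r(A\cup D).$$
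It follows that $\lambda(A,T)=k$. Moving $T$ to the start of $D$ therefore gives an order that separates at $k$.

Make this move by adjacent transpositions. At some step, the set of births paired with the first $k$ deaths changes. By $(*)$, that step transports a sheet of index $k$ to one of index $k+1$. Lemma 3 finishes the proof. ∎

**Lemma 4.** *If $k$ is a cut, then $M$ has a $U_{2,4}$ minor on elements $a,b\in A$ and $c,d\in D$. These can be chosen so that one order has the pairs $(b,c),(a,d)$, with indices $k,k+1$, and another has the pairs $(a,c),(b,d)$.*

*Proof.* Take a basis $T_0$ of $D$ modulo $\langle A\rangle$, and extend it by $c_1,\dots,c_m$ to a basis of $D$. Put $T=T_0\cup\{c_1,\dots,c_{k-1}\}$, $c=c_k$ and $d=c_{k+1}$. Then $\lambda(A,T)=k-1$, and $c,d\in\langle A\cup T\rangle$ are independent modulo $\langle T\rangle$.

Take a basis $S$ of $A$ modulo $\langle T+c+d\rangle$, and extend it by $a,b$ to a basis of $A$ modulo $\langle T\rangle$. Both $\{a,b\}$ and $\{c,d\}$ are bases of the plane $\langle A\cup T\rangle/\langle S\cup T\rangle$.

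Consider orders that begin with $S$ and then $\{a,b\}$ on $A$, and with $T$ and then $\{c,d\}$ on $D$. They pair $\{a,b\}$ with $\{c,d\}$, at indices $k,k+1$. Since $k$ is a cut, the earlier of $c,d$ is paired with the later of $a,b$. So in the plane it is not proportional to the earlier of $a,b$. This holds for all four arrangements, so the four vectors are pairwise independent. ∎

## 3. Holonomy of persistence pairs

An *order* $\omega$ on $K$ now means a total order on each $K_p$. Let $P_\omega$ be the union of the pairings of the matroids $M_p$, together with an infinite pair $(\sigma,\star)$ for each unpaired simplex. We set $f(\star)=\infty$.

This is the usual persistence pairing of any simplexwise filtration that induces $\omega$. Indeed, $\lambda(S,T)$ counts the columns in $T$ of the reduced boundary matrix whose pivot lies in $S$, so (1) is a form of the pairing lemma of [CEM]. In particular, each simplex lies in exactly one pair. By (1), the number of unpaired simplices in an initial segment of $K_p$ depends only on that segment as a set.

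Suppose $\omega$ and $\omega'$ differ only on $K_p$. Transport the finite pairs as in Section 2, and send the $j$-th unpaired simplex of each dimension to the $j$-th. For an adjacent transposition this is the vineyard update of [CEM]. A closed sequence of transports that changes only one $K_p$ composes to the identity.

Let $\Omega(f)$ be the set of orders along which $f$ is nondecreasing. Join two orders when they differ by an adjacent transposition. Then $\Omega(f)$ is a Cartesian product of connected graphs, one for each dimension.

Sublevel sets of $f$ are initial segments in all these orders. Hence, by (1), **transport within $\Omega(f)$ preserves the value $(f(\sigma),f(\tau))$ of each pair.**

Let $G_f$ be the group of permutations of a fixed $P_\omega$ obtained by transport around closed walks in $\Omega(f)$. A *class of $f$* is an equivalence class of sheets under transport within $\Omega(f)$. It meets $P_\omega$ in one orbit of $G_f$. The size $\mu$ of that orbit is independent of $\omega$, and we call it the *multiplicity* of the class.

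Call $f\in\mathcal C^\circ$ a *simple branch point* if $G_f\ne1$ and its only ties are $f(a)=f(b)$ and $f(c)=f(d)$, for four distinct simplices.

**Proposition 5.**

1. *The classes of $f$ correspond to its slabs, with multiplicity their size, and its infinite bars, with multiplicity one. In particular, $G_f\ne1$ if and only if $f\in\Sigma$.*
2. *$G_f$ is the product of the symmetric groups on its orbits.*
3. *If $f\in\Sigma$, there is an $h$ such that $f+\varepsilon h$ is a simple branch point for all small $\varepsilon>0$.*

*Proof.* (1) Infinite pairs keep their dimension and position under transport. By the definition of frames, the finite pairs of degree $p$ and value $(s,t)$ are exactly the pairs of $M_p^f(s,t)$ for the induced order. Every order of this matroid is induced, and the two notions of transport agree.

A matroid is the direct sum of its components. So $(X;a,c)$ is a frame exactly when $a,c$ lie in one component $Q$ and $(X\cap Q;a,c)$ is a frame. Pairings and transports therefore decompose over the blocks, and Proposition 1 applies.

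(2) A *square* in $\Omega(f)$ is the product of two edges from different factors. Filling all squares gives the 2-skeleton of the topological product of the factors. Thus $\pi_1(\Omega(f))$ is generated by loops in single factors and by conjugates of squares. Loops in single factors act trivially.

Consider a square that exchanges $a,b$ in one dimension and $c,d$ in another. Its four orders form $\Omega(h)$ for some $h$ that increases strictly with dimension and has only the ties $h(a)=h(b)$ and $h(c)=h(d)$. Transport around the square fixes the infinite pairs and preserves $h$-values. Two finite pairs can have the same $h$-value only if together they consist of $a,b,c,d$. So the square acts as the identity or as a transposition.

Hence $G_f$ is generated by transpositions. Such a group is the product of the symmetric groups on its orbits.

(3) If $G_f\ne1$, some square acts nontrivially. Take the corresponding $h$. For small $\varepsilon>0$, the function $f+\varepsilon h$ lies in $\mathcal C^\circ$, has the same ties as $h$, and satisfies $\Omega(f+\varepsilon h)=\Omega(h)$. ∎

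At a simple branch point the relevant local matroid is represented by $[\,I\mid R\,]$, with $R$ an invertible $2\times2$ matrix. Two zero entries in $R$ would disconnect the matroid, and no zero entry would give a cut. So $R$ has exactly one zero entry. This is the configuration in Hickok's example [H], and by (3) every point of $\Sigma$ is a limit of such configurations.

## 4. The canopy

The construction follows the idea of Fox's completion of a covering [F]: sheets are identified exactly when local monodromy forces it.

### Proof of Theorem A(1)

Put
$$\bar E_g=\{(x,\xi):x\in B,\ \xi\text{ a class of }g_x\},\qquad\pi(x,\xi)=x .$$
Let $\eta(x,\xi)$ be the common $g_x$-value of the pairs in $\xi$. Proposition 5(1) describes the fibres.

Let $U_x$ be the open set of parameters at which all strict inequalities $g_x(\sigma)<g_x(\tau)$ persist. For $y\in U_x$ we have $\Omega(g_y)\subset\Omega(g_x)$. So each class $\xi'$ of $g_y$ is contained in a unique class $\xi$ of $g_x$. Counting in $P_\omega$, for any $\omega\in\Omega(g_y)$, gives
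$$\sum_{\xi'\subset\xi}\mu(\xi')=\mu(\xi).\tag{2}$$

For open $U$ with $x\in U\subset U_x$, put
$$V(U,\xi)=\{(y,\xi'):y\in U,\ \xi'\subset\xi\}.$$
If $(y,\xi')\in V(U,\xi)$, then $V(U\cap U_y,\xi')\subset V(U,\xi)$. So these sets form a basis of open neighbourhoods of $(x,\xi)$ for a topology on $\bar E_g$.

The set $\pi^{-1}(U)$ is the disjoint union of the finitely many $V(U,\xi)$, and each of them maps onto $U$ by (2). Hence $\pi$ is continuous and open, and $\bar E_g$ is Hausdorff if $B$ is. Every open set containing $\pi^{-1}(x)$ contains some $\pi^{-1}(U)$, so $\pi$ is closed.

If $\xi'\subset\xi$, then $\eta(y,\xi')$ and $\eta(x,\xi)$ are the values of one and the same pair under $g_y$ and $g_x$. Hence $\eta$ is continuous.

If $g_x\notin\Sigma$, all multiplicities over $x$ equal one. By (2), the same holds over $U_x$, so $g^{-1}(\Sigma)$ is closed. Moreover each $V(U_x,\xi)\to U_x$ is then a continuous open bijection. So $\pi$ is a covering off $g^{-1}(\Sigma)$.

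For a continuous map $\varphi:B'\to B$, the sets $\bar E_{g\circ\varphi}$ and $B'\times_B\bar E_g$ coincide, and so do their basic neighbourhoods.

Finally, set
$$E_g=\{(x,\xi,i):1\le i\le\mu(\xi)\},$$
with the topology pulled back from $\bar E_g$. This is a canopy with all the stated properties. ∎

At a parameter with one compatible order, a class is a single sheet. At a parameter with exactly two, a class consists of a sheet and its transport. Consequently, **along a path that crosses ties one at a time, path lifting in $E_g$ is transport.**

### Proof of Theorem A(3)

Let $g$ be generic and $g_x\in\Sigma$. We show that the diagram does not split near $x$. This implies $U\cap g^{-1}(\Sigma)=\emptyset$, since a fibered canopy gives local splittings.

Let $L$ be the intersection of the hyperplanes $f(\sigma)=f(\tau)$ that contain $g_x$. By transversality, $B\to\mathbb R^K/L$ is a submersion at $x$. Take $h$ from Proposition 5(3). Arbitrarily near $x$ there are points $y$ with $g_y\equiv g_x+\varepsilon h\pmod L$ for some small $\varepsilon>0$. The functions $g_y$ and $g_x+\varepsilon h$ then have the same equalities and inequalities among their values. So $g_y$ is a simple branch point.

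By transversality at $y$, the differences $g(a)-g(b)$ and $g(c)-g(d)$ are part of a coordinate system. A small circle in these two coordinates runs once around the square $\Omega(g_y)$. So $E_g$ has nontrivial monodromy on this circle.

On the circle there is at most one tie at a time, and it is between simplices that belong to finite pairs. Thus all $N$ diagram points are distinct there, and $(\pi,\eta)$ identifies $E_g$ with the graph of the diagram. A splitting would trivialize this covering, which is impossible.

It remains to compare $E$ with $E_g$ over $U$. Their finite parts are subcoverings, because finite death values are locally bounded. Remove from $U$ the preimages of all codimension-two intersections of the hyperplanes, and call the remainder $U_0$. The removed sets are closed submanifolds of codimension two. So $V\cap U_0$ is connected and dense in every connected open $V\subset U$.

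Over $U_0$ the finite diagram points are distinct, so there is a unique $\eta$-preserving isomorphism between the finite parts. Over a connected $V$ that trivializes both coverings, this isomorphism is constant on $V\cap U_0$. It therefore extends uniquely over $V$, and the extension preserves $\eta$ by continuity. These extensions agree on overlaps. ∎

### Proof of Theorem A(2)

Membership in $\Sigma$ depends only on the equalities and inequalities among the values of $f$. So the simple branch points form a finite union of relatively open cones of codimension two. By Proposition 5(3), the closed set $\Sigma$ is their closure.

Off $\Sigma$, the covering $E_{\rm id}$ provides local splittings. Every neighbourhood of a point of $\Sigma$ contains a simple branch point. The diagram does not split near that point, by the preceding proof applied to the generic family $\mathcal C^\circ\hookrightarrow\mathcal C$. ∎

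### Proof of Theorem B

Let $V\ni f$ be a convex open subset of $\mathbb R^K$ on which the strict inequalities of $f$ persist. Each order defines an open chamber of $\mathbb R^K$. The convex set $V\cap\mathcal C^\circ$ meets exactly the chambers of the orders in $\Omega(f)$, and it meets the wall between any two adjacent ones. To see this, use points $f+\varepsilon h$ with $h$ strictly increasing in dimension.

Every closed walk in $\Omega(f)$ is therefore realized by a loop in $(V\cap\mathcal C^\circ)\setminus\Sigma$. Conversely, every such loop can be perturbed to cross finitely many walls, one at a time. So the monodromy group is $G_f$, and Proposition 5 gives the first assertion.

For the second, take $f=0$ and $V=\mathbb R^K$. The local matroids at $(0,0)$ are the $M_p$. The fundamental graph of the basis $K_p$ is the incidence graph between $p$-simplices and $(p+1)$-simplices. So the blocks correspond to the classes $Q$, with $m=\operatorname{rank}\partial|_Q$.

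It remains to exclude cuts. In a block, choose $\tau\in Q$, and order the block so that $\tau$ is first in $D$ and the set $S$ of its facets is an initial segment of $A$. The only boundaries supported on $S$ are the multiples of $\partial\tau$. Hence $\lambda(S,D)=\lambda(S,\{\tau\})=1$. By (1), the first death is paired with the first birth. This order separates at no $k$ with $0<k<m$. ∎

## 5. Structural points

We recall the construction of [GM]. As in the examples there, the chosen pairings are those of consistent total orders, that is, the $P_\omega$ with $\omega\in\Omega(f)$, and any filtration equivalence may be used along a trajectory.

A *filtration equivalence* for $f$ is a value-preserving bijection $\nu:P_\omega\to P_{\omega'}$ with the following property. Whenever $\nu(\sigma,\tau)=(\sigma',\tau')$ with $\sigma\ne\sigma'$ and $\tau\ne\tau'$, some order in $\Omega(f)$ has both pairs $(\sigma,\tau')$ and $(\sigma',\tau)$.

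The fibre of their canopy over $x$ is one chosen pairing of $g_x$. A basic neighbourhood $U_e$ of a point $e$ consists of the endpoints of the *trajectories* that start at $e$ and lie over an open set $U$. We need only two features of trajectories [GM, Definition 3.6 and Example 3.12].

- A trajectory over $U$ carries its initial pair to its final pair by a composite of filtration equivalences for functions $g_y$ with $y\in U$.
- Every composite of filtration equivalences for $g_x$, from the chosen pairing to itself, gives trajectories over the constant path at $x$.

### Proof of Theorem C

(1) Fix $x$. For orders in $\Omega(g_x)$, label each finite pair by its block and each infinite pair by its birth value. Points in different fibres have disjoint neighbourhoods because $B$ is Hausdorff. It therefore suffices to show that two points over $x$ have disjoint neighbourhoods exactly when their labels differ.

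Let $y\in U_x$, and let a filtration equivalence for $g_y$ send $(\sigma,\tau)$ to $(\sigma',\tau')$. Equal $g_y$-values imply equal $g_x$-values, so infinite pairs keep their labels. Finite pairs that share a birth or a death and have equal values lie in the same block. In the remaining case, $(\sigma,\tau')$ is a pair for an order in $\Omega(g_y)\subset\Omega(g_x)$. It has the same value as the two given pairs and shares an element with each, so again the blocks agree.

Thus trajectories over $U_x$ preserve labels. Points with different labels have disjoint neighbourhoods.

Conversely, every transport is a filtration equivalence. So is the transposition of two equal infinite bars. If $k$ is a cut of a block, Lemma 4 gives an order in which the transposition of the pairs of indices $k$ and $k+1$ is a filtration equivalence. Together with Proposition 1, this joins any two points $e,e'$ with the same label by a trajectory over the constant path. Then $e'\in U_e$ for every $U$, so $e$ and $e'$ cannot be separated.

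(2) In characteristic 2 the matroids $M_p$ are binary, so they have no $U_{2,4}$ minor. Apply Lemma 4.

(3) Triangulate $\mathbb{RP}^2$ so that two projective lines $\alpha,\beta$ form a subcomplex $G$. Its complement consists of two discs, with boundaries $\alpha+\beta$ and $\alpha-\beta$. Choose edges $a\subset\alpha$ and $b\subset\beta$, and triangles $c,d$, one in each disc. Let $f$ add the simplices in the following sequence, with no other ties:

- the vertices, and then the edges of $G$ other than $a,b$;
- $a$ and $b$ simultaneously;
- the remaining edges, and then the triangles other than $c,d$;
- $c$ and $d$ simultaneously.

Orient each disc coherently. A 2-chain with boundary in $G$ has constant coefficient on each disc, so it vanishes if it avoids $c$ and $d$. Hence the local matroid on $\{a,b,c,d\}$ is represented, up to signs, by
$$a,\quad b,\quad a+b,\quad a-b,$$
with $a,b$ independent. In characteristic other than 2, it is connected, has $m=2$, and has the cut $k=1$. All other blocks have $m=1$.

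Now vary $f(a)$ and $f(c)$ over a small open square. This family is generic, has no equal infinite bars, and avoids $\Sigma$. By (1), its centre lies in $S_{\rm GM}$. ∎

In this example the two continuous branches through the structural point are
$$\big(\max\{f(a),f(b)\},\ \min\{f(c),f(d)\}\big)\quad\text{and}\quad\big(\min\{f(a),f(b)\},\ \max\{f(c),f(d)\}\big).$$

## 6. Complexity: proof of Theorem D

**Upper bounds.** At most $N$ local matroids contain a block, and one persistence computation identifies them. For each, Gaussian elimination over the prime field gives a representation, a fundamental graph, its components, and their numbers $m$. This tests the criterion of Theorem C(1) in polynomial time. By Theorem C(2), it also decides whether $f\in\Sigma$ in characteristic 2.

In any characteristic, $f\in\Sigma$ is certified by a block, an integer $k$, and sets $S,T$ showing that $k$ is not a cut. So the problem is in NP.

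**Hardness.** Let $\mathbb F$ have characteristic 0. We reduce from the NP-complete problem of deciding whether a digraph $H$ on $n$ vertices has a directed Hamiltonian path from a vertex $s$ to a vertex $t\ne s$ [GJ]. We may assume that $H$ is weakly connected.

Add an arc $e$ from $t$ to $s$ and a loop $\ell$ at $s$. Subdivide every arc into three edges, obtaining a simple graph $G$. Define $\rho:Z_1(G)\to\mathbb F^2$ by
$$\rho(z)=(\text{coefficient of }e,\ \text{sum of the coefficients of all other arcs}).$$
A spanning tree of $H$ gives a basis of fundamental cycles $z_e,\ell,z_1,\dots,z_q$. They satisfy
$$\rho(z_e)=(1,\kappa),\qquad\rho(\ell)=(0,1),\qquad\rho(z_i)=(0,\kappa_i),$$
where $\kappa$ and the $\kappa_i$ are integers of absolute value at most $n$. Put
$$w_i=z_i-\kappa_i\ell,\qquad u=z_e+(n-1-\kappa)\ell,\qquad v=u+\ell .$$
The $w_i$ form a basis of $W=\ker\rho$, while $\rho(u)=(1,n-1)$ and $\rho(v)=(1,n)$.

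Each of the cycles $w_i,u,v$ is represented by a closed walk of length $O(n)$. Attach a disc along each walk. Explicitly, for a walk with cyclically indexed vertices $x_j$, take new vertices $y_j$ and $y$, and add the triangles
$$x_jx_{j+1}y_j,\qquad x_{j+1}y_jy_{j+1},\qquad y_jy_{j+1}y .$$
This gives a 2-dimensional simplicial complex $K$ of polynomial size.

Choose a triangle $c$ in the disc of $u$ and a triangle $d$ in the disc of $v$. Let $f$ add the vertices, then all edges of $G$ simultaneously, then the other edges, then the triangles other than $c,d$, and finally $c,d$ simultaneously. There are no other ties.

A block with $m\ge2$ can occur only in the local matroid whose set $A$ consists of the edges of $G$ and whose set $D$ is $\{c,d\}$. As in Section 5, a 2-chain with boundary in $G$ is constant on each disc. So this matroid is represented in $C_1(G)/W$ by the edges of $G$ and by $u,v$. Identifying $c,d$ with $u,v$, we obtain
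$$\lambda(S,T)=\dim\big(\rho(Z_1(S))\cap\rho(\langle T\rangle)\big),\qquad m=2,$$
where $Z_1(S)$ is the space of cycles supported on $S$.

The three edges of $\ell$ together with $u$ and $v$ are dependent. Together with only one of $u,v$ they are independent. So some circuit contains both $c$ and $d$, and they lie in a single block with $m=2$.

Thus $f\in\Sigma$ if and only if $1$ is not a cut of this block. This means that, for some $S$, the space $\rho(Z_1(S))$ is the line through $(1,n-1)$ or the line through $(1,n)$. Cycle spaces are spanned by simple cycles. So this happens exactly when some simple cycle of $G$ has nonzero image on one of these two lines.

Such a cycle must use $e$. Oriented along $e$, its image is $(1,j)$, where $j$ is the number of forward arcs minus the number of backward arcs on a simple path from $s$ to $t$ in the underlying graph of $H$. We have $j\le n-1$, with equality exactly for a directed Hamiltonian path. Hence $f\in\Sigma$ if and only if $H$ has such a path. ∎
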